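\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assm}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}
\title{Minimal Hodge classes on hyperk\"ahler fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen proved that, under a parity assumption on the polarization, a
polarized hyperk\"ahler fourfold of $K3^{[2]}$-type with a minimal Hodge
class has Picard rank at least two. A very general such fourfold is
therefore not of Jacobian type. We give a short proof of this theorem
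which requires no description of the degree 4 integral cohomology or of
its Hodge classes. It rests on two congruences, one coming from the
diagonal of a $K3$ surface and the other from Wu's formula.
\end{abstract}

\maketitle

\section{Introduction}
By Matsusaka's criterion \cite{matsusaka}, Jacobians are recognized among
principally polarized abelian varieties by the presence of a curve of
minimal class. Shen \cite{shen} introduced a counterpart of this condition
for hyperk\"ahler manifolds, in which the Beauville--Bogomolov form takes
the place of the principal polarization. We recall his definitions in
dimension four. Throughout, $F$ is a projective hyperk\"ahler manifold of
$K3^{[2]}$-type and $b$ is the Beauville--Bogomolov form on
$\Lambda=\HH^2(F,\Z)$.

\begin{defn}
The \textit{transcendental lattice} $T\subset\Lambda$ is the orthogonal
complement of $\Pic(F)$. A class $\theta\in\HH^4(F,\Z)$ of type $(2,2)$ is
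a \textit{minimal Hodge class} if
$$
\int_F\theta\alpha\beta=b(\alpha,\beta)\quad\text{for all }\alpha,\beta\in T.
$$
If $f_*[\Sigma]$ is such a class for some surface $f:\Sigma\to F$, then $F$
is of \textit{Jacobian type}.
\end{defn}

A \textit{primitive polarization} is an ample class $\lambda_0$ which is
indivisible in $\Lambda$. It is called \textit{even} if
$b(\lambda_0,\Lambda)\subset2\Z$, and \textit{odd} if not.

\begin{assm}\label{assumption}
If $\lambda_0$ is even, then $\frac18(10+b(\lambda_0,\lambda_0))\in2\Z$.
No condition is imposed if $\lambda_0$ is odd.
\end{assm}

Our purpose is to give a short proof of the following result.

\begin{thm}[{Shen, \cite[Theorem 1.5]{shen}}]\label{main}
Let $\lambda_0$ be a primitive polarization of $F$ for which Assumption
\ref{assumption} holds. If $F$ carries a minimal Hodge class, then its
Picard rank is at least $2$. Consequently a very general such pair
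$(F,\lambda_0)$ carries no minimal Hodge class and is not of Jacobian type.
\end{thm}

The theorem was motivated by the rationality problem for cubic fourfolds,
and it has the following consequence for them.

\begin{cor}[{\cite[Proposition 1.7]{shen}}]\label{cubic}
If the variety of lines on a smooth cubic fourfold $X$ is of Jacobian type,
then $X$ is special, that is, the Hodge classes in $\HH^4(X,\Z)$ form a
group of rank at least $2$.
\end{cor}

The proof in \cite{shen} first constructs a basis of the rank $276$ lattice
$\HH^4(F,\Z)$, using two equivariant spectral sequences and an integral
operator of Qin and Wang. Such a basis is also available from
\cite{qin-wang}; see \cite{bns}. It then determines, prime by prime, all
integral classes in the plane spanned by $\lambda_0^2$ and the class $q$
dual to $b$ \cite[Lemma 4.3]{shen}. Finally it shows that in Picard rank one
a minimal Hodge class lies in this plane. Shen's second argument, for very
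general $F$, depends on the same lemma. Novario's later description of the
integral Hodge classes on Hilbert squares \cite{novario} also relies on the
Qin--Wang basis. We know of no earlier proof of Theorem \ref{main} that does
without such a basis.

We work instead with the bilinear form that $\theta$ induces on $\Lambda$.
In Picard rank one it differs from $b$ by an integer multiple of the square
of a primitive linear form. Two congruences, valid for every integral class
$\theta$, then contradict Assumption \ref{assumption}. We never need to know
that a set of classes generates a lattice in degree 4, or that a class of
degree 4 is primitive. The isomorphism
$\Sym^2\HH^2(F,\Q)\cong\HH^4(F,\Q)$ and the Fujiki relation are not used
either.

The congruences themselves are known: they follow from the cup product
formulas in \cite[Theorem 2.13]{shen}, and the divisibility behind the
second goes back to \cite{qin-wang}. We prove both directly. For the first we
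use the class of the diagonal, as in the computation of $\delta^2$ in
\cite[\S2.1]{shen}. Our argument for the second is an instance of the
relative Wu formula of Atiyah and Hirzebruch \cite{ah}. Steenrod squares
were applied to Hilbert squares in much greater generality by Totaro
\cite{totaro}.

Section 2 establishes the congruences, and Section 3 deduces Theorem
\ref{main} and Corollary \ref{cubic}.

\section{Two congruences for degree 4 integral classes}
To a class $\theta\in\HH^4(F,\Z)$ we attach the symmetric bilinear form
$$
B_\theta:\Lambda\times\Lambda\to\Z,\qquad
B_\theta(\alpha,\beta)=\int_F\theta\alpha\beta .
$$
In this section $\theta$ need not be a Hodge class.

\subsection{The Hilbert square}
Let $F=S^{[2]}$, where $S$ is a projective $K3$ surface. The lattice
$L=\HH^2(S,\Z)$, with its intersection form $x\cdot y$, is even and
unimodular of rank $22$. Fix a basis $\{e_i\}$ of $L$ and let
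$\{e_i^\vee\}\subset L$ be the dual basis.

Let $\tau:Z\to S\times S$ be the blow-up of the diagonal $\Delta$, let $E$ be
the exceptional divisor, and let $p_1,p_2:Z\to S$ be the two projections. The
involution exchanging the factors has quotient $\pi:Z\to F$. By Beauville
\cite[\S\S6, 9]{beauville}, there is an orthogonal decomposition
\begin{equation}\label{H2}
\Lambda=\{\hat x:x\in L\}\oplus\Z\delta,\qquad
b(\hat x,\hat y)=x\cdot y,\qquad b(\delta,\delta)=-2,
\end{equation}
where $\pi^*\hat x=p_1^*x+p_2^*x$ and $\pi^*\delta=E$. Applying $\pi_*$ to
the formula for $\pi^*\hat x$ and dividing by $2$ gives
$\hat x=\pi_*p_1^*x$. We also have $c_1(F)=0$ and $c_1(Z)=-E$.

\begin{lem}\label{congruences}
For every $\theta\in\HH^4(F,\Z)$, the following hold.\\
(i) $\sum_{i=1}^{22}B_\theta(\hat e_i,\hat e_i^\vee)
+2B_\theta(\delta,\delta)\equiv0\pmod{20}$.\\
(ii) $B_\theta(\hat x,\hat x)\equiv B_\theta(\hat x,\delta)\pmod 2$ for all
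$x\in L$.
\end{lem}

\begin{proof}
(i) Let $j:E\to Z$ be the inclusion and $N$ the pull-back to $E$ of the
normal bundle $T_S$ of $\Delta$. The blow-up formula
\cite[Proposition 6.7(a)]{fulton} states that
$\tau^*[\Delta]=j_*c_1(N/\mathcal{O}_E(E))$. As $c_1(N)=0$, this class is
$-E^2$. Put $w=p_1^*[pt]+p_2^*[pt]$. The K\"unneth decomposition of the
diagonal now reads
$$
-E^2=w+\sum_i p_1^*e_i\,p_2^*e_i^\vee .
$$
The tensor $\sum e_i\otimes e_i^\vee$ is symmetric and
$\sum e_i\cdot e_i^\vee=22$, so
$$
\pi^*\Big(\sum_i\hat e_i\hat e_i^\vee+2\delta^2\Big)
=22w+2\sum_i p_1^*e_i\,p_2^*e_i^\vee+2E^2=20w .
$$
Multiply by $\pi^*\theta$, integrate over $Z$ and divide by $\deg\pi=2$. The
two terms of $w$ contribute equally, since the involution exchanges them.
Hence the left side of (i) equals $20\int_Z\pi^*\theta\,p_1^*[pt]$.

(ii) On a compact complex fourfold $M$, Wu's formula
\cite[Theorem 11.14]{ms} says that $\Sq^2:\HH^6(M,\Z/2)\to\HH^8(M,\Z/2)$ is
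multiplication by $w_2(M)=c_1(M)\bmod2$. Let $u\in\HH^2(M,\Z)$ and
$t\in\HH^4(M,\Z)$. Since $\Sq^1$ kills reductions of integral classes, the
Cartan formula gives $\Sq^2(ut)=u^2t+u\Sq^2t$. Therefore
\begin{equation}\label{wu}
\int_M u\Sq^2t\equiv\int_M t\,u\,(u+c_1(M))\pmod 2 .
\end{equation}
Apply this with $(M,u,t)=(F,\hat x,\theta)$ and with
$(M,u,t)=(Z,p_1^*x,\pi^*\theta)$. The two left sides agree by the projection
formula, because $\Sq^2$ commutes with $\pi^*$. The first right side is
$B_\theta(\hat x,\hat x)$. In the second, $u^2=(x\cdot x)\,p_1^*[pt]$ is
divisible by $2$, and the remaining term is
$-\int_Z\pi^*(\theta\delta)\,p_1^*x=-B_\theta(\hat x,\delta)$.
\end{proof}

\subsection{Deformations of the Hilbert square}
For an arbitrary $F$ of $K3^{[2]}$-type, parallel transport along a
deformation gives a ring isomorphism $\HH^*(F,\Z)\cong\HH^*(S^{[2]},\Z)$
which preserves the integral and the form $b$. We fix one such isomorphism
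and use it to define the classes $\hat x$ and $\delta$ on $F$. Neither
\eqref{H2} nor Lemma \ref{congruences} involves the Hodge structure, so both
hold on $F$.

\section{Minimal Hodge classes in Picard rank one}

\subsection{The form of a minimal Hodge class}
Let $\lambda_0$ be a primitive polarization of $F$. Write
$b(\lambda_0,\Lambda)=m\Z$ with $m>0$, and consider the surjective linear
form
$$
\ell=\tfrac1m\,b(\lambda_0,-):\Lambda\to\Z .
$$
The next lemma plays the role of \cite[Proposition 4.5]{shen}, and uses the
Hodge condition in the same way.

\begin{lem}\label{rank one}
If $\Pic(F)=\Z\lambda_0$ and $\theta$ is a minimal Hodge class, then there is
an integer $c$ such that
$$
B_\theta(\alpha,\beta)=b(\alpha,\beta)+c\,\ell(\alpha)\ell(\beta)
\quad\text{for all }\alpha,\beta\in\Lambda .
$$
\end{lem}

\begin{proof}
Write $B_\theta(\lambda_0,-)=b(\mu,-)$ with $\mu\in\Lambda_\Q$. If $\omega$
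spans $\HH^{2,0}(F)$, then $\theta\lambda_0\omega$ has type $(5,3)$ and so
vanishes. The rational class $\mu$ is thus orthogonal to $\omega$ and
$\bar\omega$, which means that it has type $(1,1)$. By the Lefschetz theorem
on $(1,1)$-classes, $\mu\in\Q\lambda_0$. It follows that
$B_\theta(\lambda_0,T)=0=b(\lambda_0,T)$.

By minimality, $B_\theta$ and $b$ also agree on $T\times T$. Since
$b(\lambda_0,\lambda_0)>0$, we have $\Lambda_\Q=\Q\lambda_0\oplus T_\Q$.
Hence the integral symmetric form $B_\theta-b$ vanishes on $\Lambda\times T$.
It descends to $\Lambda/T$, which $\ell$ identifies with $\Z$.
\end{proof}

\subsection{The parity obstruction}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $F$ has Picard rank one and carries a minimal Hodge class
$\theta$. Put $k=\ell(\delta)$. As $L$ is unimodular, there is an $a\in L$
with $\ell(\hat x)=a\cdot x$ for all $x\in L$. By \eqref{H2},
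\begin{equation}\label{lambda}
\lambda_0=m\big(\hat a-\tfrac k2\delta\big).
\end{equation}
We substitute the formula of Lemma \ref{rank one} into Lemma
\ref{congruences}. Part (i) becomes
$22-4+c\,(a\cdot a+2k^2)\equiv0\pmod{20}$, that is,
\begin{equation}\label{key}
c\,\Big(\frac{a\cdot a}{2}+k^2\Big)\equiv1\pmod{10}.
\end{equation}
In particular $c$ is odd. Since $x\cdot x$ is even, part (ii) becomes
$$
\ell(\hat x)^2\equiv k\,\ell(\hat x)\pmod 2\quad\text{for all }x\in L .
$$
If $k$ were even, $\ell$ would take only even values, contrary to its
surjectivity. So $k$ is odd, and \eqref{key} shows that $4$ divides
$a\cdot a$. As $k$ is odd and $\lambda_0$ is integral and primitive,
\eqref{lambda} forces $m=2$. Thus $\lambda_0$ is even, and
$$
b(\lambda_0,\lambda_0)=4\,a\cdot a-2k^2\equiv-2\pmod{16}.
$$
Then $\frac18(10+b(\lambda_0,\lambda_0))$ is odd, which contradicts
Assumption \ref{assumption}.

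For the last assertion, recall that a very general $(F,\lambda_0)$ has Picard
rank one. Indeed, by the local Torelli theorem \cite[\S8]{beauville}, the
small deformations of $(F,\lambda_0)$ are parametrized by an open subset of
the smooth quadric $b(\omega,\omega)=0$ in $\PP(\lambda_0^\perp\otimes\C)$.
Each of the countably many classes in $\Lambda\setminus\Z\lambda_0$ is of
type $(1,1)$ only along a hyperplane section. A very general $F$ therefore
has no minimal Hodge class. Since the class of a surface is a Hodge class,
such an $F$ is not of Jacobian type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cubic}]
By Beauville and Donagi \cite{bd}, the variety of lines $F$ is of
$K3^{[2]}$-type, its Pl\"ucker polarization is primitive and even of square
$6$, and $\HH^4(X,\Z)\cong\HH^2(F,\Z)$ as Hodge structures, up to a Tate
twist. Assumption \ref{assumption} holds because $\frac18(10+6)=2$, so
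Theorem \ref{main} applies.
\end{proof}

\begin{rmk}
The two congruences lose no information in Picard rank one. Drop Assumption
\ref{assumption} and put $d=b(\lambda_0,\lambda_0)$. In the proof above
$d=8(\frac12a\cdot a+k^2)-10k^2$, which is prime to $5$ by \eqref{key}. So a
minimal Hodge class can exist only if
$$
\lambda_0\text{ is even},\qquad d\equiv14\pmod{16},\qquad 5\nmid d .
$$
The converse can be read off from \cite[Lemma 4.3]{shen}, which was not used
above. For even $\lambda_0$, that lemma provides the integral Hodge classes
$\lambda_0^2$ and $\frac18(\lambda_0^2+\frac25q)$, which induce the forms
$d\,b$ and $\frac{d+10}8\,b$ on $T$. Under the displayed conditions $d$ and
$\frac{d+10}{8}$ are coprime, so an integral combination of the two classes
is minimal.
\end{rmk}

\end{document}
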